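\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ve}{\mathcal V}
\newcommand{\AW}{{}^{A}\W_B}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\br}[2]{[#1,#2]_\hbar}

\begin{document}

\title[Quantization of symplectic fibrations]{Quantization of Symplectic Fibrations\\ from a Fedosov Connection on the Total Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent By a theorem of Kravchenko, the total space of a symplectic fibration can be quantized in two steps: first the fibres, and then the base with values in the bundle of quantized fibres.

\noindent We give a short proof. We run Fedosov's recursion on the total space, with a Koszul homotopy that contracts the vertical directions first, and read the theorem off from the components of the curvature equation.

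\noindent The proof needs neither a quantum moment map nor a recursion with noncommutative coefficients. The characteristic class is that of the weak coupling form by construction.
\end{abstract}

\maketitle

\noindent{\bf Key words:} symplectic fibration, coupling form, Fedosov connection, Koszul homotopy, star product.

\section{Introduction: the problem and the main theorem.}

A $\ast$-product on a symplectic manifold is an associative deformation of the product of functions. It is a series in $\hbar$ of bidifferential operators whose commutator begins with the Poisson bracket \cite{BFFLS}. Fedosov \cite{F1,F2} obtains such products from flat connections on the Weyl algebra bundle. Following Kravchenko \cite{K}, we give a name to the input of his construction.

\begin{definition}
An {\em $F$-manifold} is a manifold with a series of closed $2$-forms in $\hbar$, whose constant term is symplectic, and a torsion-free connection preserving that term.
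\end{definition}

Let $(B,\omega,\nabla^B)$ and $(F,\Sigma,\nabla^F)$ be $F$-manifolds, with constant terms $\omega_0$ and $\sigma$. Suppose that a Lie group $G$ acts on $F$ in a Hamiltonian way and preserves $\nabla^F$. Let $P\to B$ be a principal $G$-bundle with a connection. The symplectic fibration
\[
\pi: M=P\times_G F\to B
\]
carries the coupling form $\Omega$ of Sternberg \cite{S} and Weinstein \cite{W}. This form is symplectic when the coupling is weak \cite{GLS}; the precise condition is (W) in Section~\ref{s:coupling}. Quantizing each fibre gives the {\em auxiliary bundle} of algebras $A\to B$, whose sections are the elements of $C^\infty(M)[[\hbar]]$.

The problem is to quantize $B$ with values in $A$, and to compare the result with a quantization of $M$. The answer is the main theorem of \cite{K}.

\begin{theorem}[Kravchenko]\label{t:intro}
Assume that the coupling is weak. Then the Weyl algebra bundle of $B$ with coefficients in $A$ has a flat connection whose flat sections correspond bijectively to the sections of $A$. The resulting product on $\Gamma(B,A)=C^\infty(M)[[\hbar]]$ is a Fedosov $\ast$-product on $M$ with characteristic class $[\Omega]$.
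\end{theorem}

We prove it in the precise form of Theorem~\ref{t:main}. That form includes the equation for the flat connection, its uniqueness, and the comparison of Weyl bundles made in \cite[\S\S5.2--5.3]{K}.

The proof in \cite{K}, which is the only one we know, goes from the base to the total space in three stages. First the moment map is quantized, in order to show that the curvature of $A$ is inner (for this stage see also \cite{F2,F3,MN,AC}). Next Fedosov's recursion is carried out over $B$ with noncommutative coefficients, after a change of generators. Finally the resulting connection is transferred to $M$.

We go in the opposite direction, and none of these stages is needed. Fedosov's recursion works with any homotopy for the Koszul differential. We apply it on $M$ with the homotopy
\[
h=h_\Ve+h_\Ho\,p_\Ve ,
\]
where $h_\Ve$ and $h_\Ho$ contract the vertical and the horizontal variables, and $p_\Ve$ sets the vertical variables to zero. Then:
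\begin{enumerate}
\item on each fibre the recursion restricts to the recursion of that fibre;
\item the mixed component of the curvature equation says that the horizontal part of the connection form takes values in the twisted Weyl bundle;
\item the horizontal component is the required equation on the base.
\end{enumerate}

The twisted Weyl bundle, the square root $S$ used below, and the decomposition of a connection on $M$ into a fibrewise and a horizontal part are taken from \cite{K}. Section~\ref{s:fedosov} is Fedosov's argument; for its use with torsion see \cite{KS}. The formula for $h$ is the usual homotopy on a tensor product of complexes. Partial Koszul homotopies were used for Fedosov connections on K\"ahler manifolds in \cite{CLL}, and Fedosov connections adapted to a Lagrangian fibration were constructed in \cite{RY}. Our contribution is the observation that this choice of $h$ yields the whole theorem. No result of \cite{K} is assumed.

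Section~\ref{s:fedosov} treats the recursion and Section~\ref{s:coupling} the classical geometry. The theorem is proved in Section~\ref{s:main}, and the last section contains remarks and examples.

\smallskip
\noindent{\bf Notations.} We sum over repeated indices. The space of forms on $Z$ with values in a bundle $\mathcal E$ is $\cA(Z,\mathcal E)$. In any algebra of forms considered below, $\br ab$ is $i/\hbar$ times the graded commutator. The letters $u,v$ denote vector fields on $B$, and $\tilde u,\tilde v$ their horizontal lifts. The letters $w,w'$ denote vertical vector fields on $M$.

\section{Generalities on Fedosov's construction.}\label{s:fedosov}

\subsection{The Weyl algebra bundle.}
Let $(Z,\Omega_0)$ be a symplectic manifold. Choose a local coframe $\theta^a$ and write $\Omega_0=\frac12\Omega_{ab}\theta^a\wedge\theta^b$. Let $e^a$ be $\theta^a$ regarded as a linear function on $TZ$. Sections of the Weyl bundle $\W_Z$ are formal series in $\hbar$ and the $e^a$, with the Moyal product
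\[
f\circ g=\exp\Big(-\frac{i\hbar}2\,\Omega^{ab}\frac{\partial}{\partial e^a}\frac{\partial}{\partial e'^b}\Big)f(e)g(e')\Big|_{e'=e},\qquad (\Omega^{ab})=(\Omega_{ab})^{-1}.
\]
Put $\deg e^a=1$ and $\deg\hbar=2$. Then $\br{\cdot}{\cdot}$ has degree $-2$. An element has {\em degree $\ge k$} if all its terms do. The Koszul differential $\delta=\theta^a\,\partial/\partial e^a$ and the form $\tau=\Omega_{ab}e^a\theta^b$ satisfy
\begin{equation}\label{e:tau}
\br\tau\cdot=-\delta,\qquad \tfrac12\br\tau\tau=-\Omega_0 .
\end{equation}
Let $p$ be the projection which sets all $e^a$ and $\theta^a$ to zero.

Let $\nabla$ be a connection preserving $\Omega_0$, possibly with torsion. It acts on $\cA(Z,\W_Z)$ as a derivation of degree zero. We have $\nabla^2=\br R\cdot$ and $\nabla R=0$, where the curvature $R$ is quadratic in $e$. The torsion vanishes exactly when $\nabla\tau=0$.

Let $\Omega=\Omega_0+O(\hbar)$ be a series of closed $2$-forms. For $\gamma\in\cA^1(Z,\W_Z)$ put
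\begin{equation}\label{e:K}
D=\nabla+\br\gamma\cdot,\qquad K=\Omega+R+\nabla\gamma+\tfrac12\br\gamma\gamma .
\end{equation}
Then $D^2=\br K\cdot$, and $DK=0$ by the Bianchi identity. For $\gamma=\tau+r$, formula \eqref{e:tau} gives
\[
K=-\delta r+\Phi(r),\qquad \Phi(r)=\Omega-\Omega_0+R+\nabla\tau+\nabla r+\tfrac12\br rr .
\]

\subsection{The recursion for an arbitrary homotopy.}

\begin{definition}
A {\em homotopy} is a real bundle endomorphism $h$ of $\Lambda T^*Z\otimes\W_Z$, linear over $\mathbb C[[\hbar]]$, which lowers the form degree by one, raises the degree in $e$ by one, and satisfies
\[
h^2=0,\qquad \delta h+h\delta=1-p .
\]
\end{definition}

The {\em standard} homotopy is $\frac1n\,e^a\,\partial/\partial\theta^a$ on monomials with $n>0$ factors $e$ or $\theta$, and is zero for $n=0$.

\begin{theorem}[Fedosov]\label{t:fedosov}
Let $h$ be a homotopy.
\begin{enumerate}
\item There is exactly one $1$-form $r$ of degree $\ge2$ such that $hr=0$ and $K=0$ for $\gamma=\tau+r$. It is the limit of the iterates of $r\mapsto h\Phi(r)$, starting from $r=0$.
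\item The map $p$ is a bijection from the $D$-flat sections onto $C^\infty(Z)[[\hbar]]$. If $Q$ is its inverse, then $f\ast g=p(Qf\circ Qg)$ is a $\ast$-product on $(Z,\Omega_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r$ have degree $\ge2$. Then $D+\delta=\nabla+\br r\cdot$ does not lower the degree, so $h(D+\delta)$ raises it. Consequently,
\begin{equation}\label{e:vanish}
\text{if } Db=0,\ hb=0 \text{ and } pb=0, \text{ then } b=0,
\end{equation}
because such a form satisfies $b=h\delta b=h(D+\delta)b$.

(1) The map $h\Phi$ preserves the $1$-forms of degree $\ge2$, and it raises the degree of the difference of any two of them. It therefore has a unique fixed point $r$, the limit of the iterates. We have $hr=0$, so $r=h\delta r$ and $hK=-r+h\Phi(r)=0$. Thus $K=0$ by \eqref{e:vanish}. Conversely, $hr=0$ and $K=0$ imply $r=h\delta r=h\Phi(r)$.

(2) A flat section $a$ with $pa=f$ satisfies
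\[
a=f+h\delta a=f+h(D+\delta)a .
\]
The equation $a=f+h(D+\delta)a$ has a unique solution $Qf$, whose homogeneous parts are differential operators in $f$. For this solution $pa=f$, so $h\delta a=a-f$ and hence $hDa=0$. Since $D^2=0$, \eqref{e:vanish} gives $Da=0$.

Flat sections form an algebra, so $\ast$ is associative. The degree zero part of $Da=0$ shows that $Qf=f+e^a\partial_af$ up to terms of degree $\ge2$, where $df=\partial_af\,\theta^a$. Therefore $f\ast g=fg-\frac{i\hbar}2\Omega^{ab}\partial_af\,\partial_bg+O(\hbar^2)$.
\end{proof}

We call $D$ a {\em Fedosov connection with form $\Omega$}. The class $[\Omega]$ is the {\em characteristic class} of the product. It determines the product up to equivalence \cite{F2,NT,De}, although we shall not use this.

\begin{remark}\label{r:torsion}
The recursion removes the torsion. The degree two part $r_2=h\nabla\tau$ of $r$ is real and quadratic in $e$, so $\nabla'=\nabla+\br{r_2}\cdot$ is a symplectic connection. The degree one part of $K=0$ reads $\nabla\tau-\delta r_2=0$, that is, $\nabla'\tau=0$. The curvature of $\nabla'$ is $R+\nabla r_2+\frac12\br{r_2}{r_2}$, so $D$ and $K$ do not change when $(\nabla,r)$ is replaced by $(\nabla',r-r_2)$. Thus $D$ is a Fedosov connection of the $F$-manifold $(Z,\Omega,\nabla')$.
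\end{remark}

\section{The coupling form on a symplectic fibration.}\label{s:coupling}

\noindent{\bf The coupling form.}
We assume that $G$ preserves $\Sigma$ and $\nabla^F$, and that there is an equivariant moment map $H=H^0+O(\hbar)$ with $\iota_{\hat X}\Sigma=dH_X$ for $X\in\mathfrak g$. For $\Sigma=\sigma$ this is the ordinary moment map.

Let $\lambda$ be the connection form on $P$. It gives a splitting $TM=\Ho\oplus\Ve$ with $\Ho\cong\pi^*TB$. The flow of a horizontal lift $\tilde u$ carries fibres to fibres by elements of $G$. It therefore preserves every fibrewise object which comes from a $G$-invariant object on $F$.

The closed form $\Sigma-d\langle H,\lambda\rangle$ on $P\times F$ is invariant. Its contraction with the generator $(X_P,-\hat X)$ of the diagonal action is $-dH_X+dH_X=0$, so it descends to $M$. Adding $\pi^*\omega$ we get the closed form $\Omega=\Omega_0+O(\hbar)$. Evaluation on vectors tangent to $F$ or to $\ker\lambda$ gives
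\begin{equation}\label{e:blocks}
\Omega(w,w')=\Sigma(w,w'),\qquad \Omega(\tilde u,w)=0,\qquad \Omega(\tilde u,\tilde v)=(\omega+H_T)(u,v).
\end{equation}
Here $T=-d\lambda|_{\ker\lambda}$ is the curvature up to sign, and $H_T$ is a $2$-form on $B$ with coefficients in $C^\infty(M)[[\hbar]]$. The moment map plays no further role: we use only $d\Omega=0$ and \eqref{e:blocks}.

\smallskip
\noindent{\bf Weak coupling.}
We say that the coupling is {\em weak} if
\begin{equation}\tag{W}
\omega_0+tH^0_T \ \text{ is nondegenerate on $\Ho$ for all } 0\le t\le1 .
\end{equation}
The one-parameter family of \cite{GLS,K} is obtained by replacing $(\Sigma,H)$ with $(\epsilon^2\Sigma,\epsilon^2H)$, and we absorb $\epsilon$ in this way. If $M$ is compact, (W) holds for all small $\epsilon$. In general it holds whenever $\Omega_0$ is nondegenerate and the binomial series for $\sqrt{1+\omega_0^{-1}H_T^0}$ converges, which is the situation of \cite{K}.

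Define $E\in\operatorname{End}\Ho$ by $\omega_0(\cdot,E\,\cdot)=H^0_T$. It is self-adjoint for $\omega_0$. By (W), $1+E$ has no eigenvalue in $(-\infty,0]$. Its principal square root
\[
S=\sqrt{1+E}
\]
is therefore real and smooth, and its eigenvalues have positive real parts. At each point $S$ is a polynomial in $E$, so it is self-adjoint too, and
\begin{equation}\label{e:S}
\omega_0(S\,\cdot,S\,\cdot)=\omega_0+H^0_T .
\end{equation}
Thus $S\oplus1$ is an isomorphism of symplectic vector bundles
\begin{equation}\label{e:iso}
(TM,\Omega_0)\ \cong\ \pi^*(TB,\omega_0)\oplus(\Ve,\sigma).
\end{equation}

\smallskip
\noindent{\bf A connection on $TM$.}
On $\Ve$ take the connection which is $\nabla^F$ along the fibres and is the Lie derivative $w\mapsto[\tilde u,w]$ in the direction $\tilde u$. It preserves $\sigma$. Its direct sum with $\pi^*\nabla^B$ defines, through \eqref{e:iso}, a symplectic connection $\hn$ on $M$, in general with torsion. The curvature of $\hn$ is $\widehat R=\pi^*R^B+R^\Ve$. The operator $R^\Ve(\tilde u,w)$ is the Lie derivative of $\nabla^F$ along $\tilde u$, evaluated on $w$, and this derivative is zero. Hence
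\begin{equation}\label{e:mixedR}
\widehat R(\tilde u,w)=0 .
\end{equation}

\smallskip
\noindent{\bf Local coordinates.}
Let $x^i$ be coordinates on $B$ and $y^i$ the corresponding linear coordinates on $TB$. Let $\theta^\alpha$ be a coframe of $\Ve$, extended by zero on $\Ho$, and $\eta^\alpha$ the corresponding linear coordinates. By \eqref{e:iso}, forms with values in $\W_M$ are series in
\[
\hbar,\quad y^i,\ dx^i,\quad \eta^\alpha,\ \theta^\alpha
\]
with coefficients in $C^\infty(M)$. The $y$'s are multiplied as in $\W_B$, the $\eta$'s as in $\W_F$, and the two groups commute. We have $\hn_wy^i=0$ and
\[
\tau=\gamma_1+\tau^F,\qquad \gamma_1=(\omega_0)_{ij}\,y^iS^j_k\,dx^k,\qquad \tau^F=\sigma_{\alpha\beta}\eta^\alpha\theta^\beta .
\]
The Koszul differential is
\[
\delta=\delta_\Ho+\delta_\Ve,\qquad \delta_\Ho=S^i_j\,dx^j\frac{\partial}{\partial y^i},\qquad \delta_\Ve=\theta^\alpha\frac{\partial}{\partial\eta^\alpha}.
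\]
Let $p_\Ho$ set $y$ and $dx$ to zero, and let $p_\Ve$ set $\eta$ and $\theta$ to zero. Then $p=p_\Ho p_\Ve$.

\section{Quantization of the twisted product.}\label{s:main}

\subsection{The auxiliary bundle and the twisted Weyl bundle.}
Apply Theorem~\ref{t:fedosov} to $(F,\Sigma,\nabla^F)$ with the standard homotopy. We get a form $\gamma^F=\tau^F+r^F$, which vanishes at $\eta=0$, a flat connection $D^F$, and a product $\ast$. By uniqueness they are $G$-invariant, so they are defined on every fibre of $M$.

The auxiliary bundle is $A=P\times_G(C^\infty(F)[[\hbar]],\ast)$, with space of sections $C^\infty(M)[[\hbar]]$. Its covariant derivative is $\nabla^A_uf=\tilde uf$, which is a derivation of $\ast$ by invariance.

The {\em twisted Weyl bundle} $\AW$ is the completed tensor product of $\W_B$ and $A$ over $\mathbb C[[\hbar]]$. Its sections are series $\sum y^If_I$ with $f_I\in C^\infty(M)[[\hbar]]$, multiplied by the rule
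\[
(y^If)(y^Jg)=(y^I\circ y^J)(f\ast g).
\]
It is filtered by $\deg y=1$, $\deg\hbar=2$, and it carries the connection $\nabla=\nabla^B\otimes1+1\otimes\nabla^A$. As a vector space, $\cA(B,\AW)$ is the image of $p_\Ve$. Finally, let
\[
\delta^*=y^i\frac{\partial}{\partial(dx^i)} .
\]
Since $S$ is self-adjoint, $\delta^*\gamma_1=\omega_0(y,Sy)=0$.

\begin{theorem}\label{t:main}
Assume {\rm(W)}.
\begin{enumerate}
\item There is exactly one $\gamma^A\in\cA^1(B,\AW)$ such that $\gamma^A-\gamma_1$ has degree $\ge2$ and
\begin{equation}\label{e:main}
\omega+H_T+R^B+\nabla\gamma^A+\tfrac12\br{\gamma^A}{\gamma^A}=0,\qquad \delta^*\gamma^A=0 .
\end{equation}
The connection $D^A=\nabla+\br{\gamma^A}\cdot$ is flat.
\item Evaluation at $y=0$ is a bijection from the $D^A$-flat sections onto $\Gamma(B,A)$.
\item There is a Fedosov connection $D^M$ on $\W_M$ with form $\Omega$, equal to $D^F$ along the fibres, such that $p_\Ve$ is an isomorphism of algebras
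\[
\Gamma_{\rm flat}(M,\W_M)\ \longrightarrow\ \Gamma_{\rm flat}(B,\AW).
\]
The product on $\Gamma(B,A)=C^\infty(M)[[\hbar]]$ given by {\rm(2)} is the $\ast$-product defined by $D^M$. In particular, its characteristic class is $[\Omega]$.
\end{enumerate}
\end{theorem}

\subsection{The Fedosov connection on the total space.}
The anticommutator $L=\delta_\Ho\delta^*+\delta^*\delta_\Ho$ is the derivation of the undeformed product given by
\[
y^i\mapsto S^i_jy^j,\qquad dx^i\mapsto S^i_j\,dx^j .
\]
On polynomials of degree $n>0$ in $(y,dx)$, its eigenvalues are sums of $n$ eigenvalues of $S$. They have positive real parts, so $L$ is invertible there. It commutes with $\delta_\Ho$ and $\delta^*$, because their squares are zero. Hence $h_\Ho=L^{-1}\delta^*$ satisfies
\[
h_\Ho^2=0,\qquad \delta_\Ho h_\Ho+h_\Ho\delta_\Ho=1-p_\Ho .
\]
Let $h_\Ve$ be the standard homotopy in the variables $(\eta,\theta)$, and put
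\[
h=h_\Ve+h_\Ho\,p_\Ve .
\]
The operators $\delta_\Ho,h_\Ho$ anticommute with $\delta_\Ve,h_\Ve$ and commute with $p_\Ve$. The product of $p_\Ve$ with $\delta_\Ve$ or $h_\Ve$, in either order, is zero. So $h^2=0$ and
\[
\delta h+h\delta=(1-p_\Ve)+(1-p_\Ho)p_\Ve=1-p .
\]
Thus $h$ is a homotopy. Theorem~\ref{t:fedosov}, applied to $(M,\Omega,\hn)$ and $h$, gives a form $\gamma^M=\tau+r$ and a flat connection $D^M$ with
\begin{equation}\label{e:M}
\Omega+\widehat R+\hn\gamma^M+\tfrac12\br{\gamma^M}{\gamma^M}=0,\qquad hr=0 .
\end{equation}
By Remark~\ref{r:torsion}, $D^M$ belongs to an $F$-manifold structure on $M$ with form $\Omega$.

\begin{lemma}\label{l:key}
We have $\gamma^M(w)=\gamma^F(w)$ and $D^M_w\big(\gamma^M(\tilde u)\big)=0$.
\end{lemma}

\begin{proof}
Let $j^*$ be the restriction of forms to a fibre. It discards the terms containing $dx$ and keeps the $y$'s as constants. If $a$ is a $2$-form, then every term of $h_\Ho p_\Ve a$ still contains one $dx$. Therefore
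\[
j^*ha=h_\Ve\,j^*a .
\]
Moreover $j^*$ respects products, and it turns $\Omega,\Omega_0,\hn,\widehat R,\tau$ into $\Sigma,\sigma,\nabla^F,R^F,\tau^F$. By induction, each iterate of $h\Phi$ on $M$ restricts to the corresponding iterate on $F$. So $j^*r=r^F$, which proves the first identity.

Now evaluate \eqref{e:M} on $(\tilde u,w)$. The terms $\Omega$ and $\widehat R$ vanish by \eqref{e:blocks} and \eqref{e:mixedR}. The field $[\tilde u,w]$ is vertical, so what remains is
\[
\Big(\hn_{\tilde u}\gamma^F(w)-\gamma^F([\tilde u,w])\Big)-\Big(\hn_w\gamma^M(\tilde u)+\br{\gamma^M(w)}{\gamma^M(\tilde u)}\Big)=0 .
\]
The first bracket is the Lie derivative of $\gamma^F$ along $\tilde u$, evaluated on $w$. It is zero by invariance. The second bracket is $D^M_w(\gamma^M(\tilde u))$.
\end{proof}

\subsection{Descent to the base.}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal F$ be the algebra of sections of $\W_M$ annihilated by all $D^M_w$. By the first identity of Lemma~\ref{l:key}, $D^M_w$ acts on a series $\sum y^Ia_I(\eta)$ by applying $D^F_w$ to the coefficients. So the series lies in $\mathcal F$ exactly when each $a_I$ is $D^F$-flat. Theorem~\ref{t:fedosov}(2) for $F$, and the definition of $\ast$, show that
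\begin{equation}\label{e:F}
p_\Ve:\mathcal F\to\Gamma(B,\AW)\quad\text{is an isomorphism of algebras.}
\end{equation}
Also $p_\Ve\hn_{\tilde u}=\nabla_up_\Ve$ on all sections, because $\hn$ preserves the degree in $\eta$. By the second identity of the lemma, $\gamma^M(\tilde u)\in\mathcal F$. Define
\[
\gamma^A=p_\Ve\gamma^M=\gamma_1+p_\Ve r .
\]

\smallskip
\noindent{\bf The equation.}
Evaluate \eqref{e:M} on $(\tilde u,\tilde v)$ and apply $p_\Ve$. Write $[\tilde u,\tilde v]=\widetilde{[u,v]}+w$ with $w$ vertical. The terms $R^\Ve(\tilde u,\tilde v)$ and $\gamma^M(w)=\gamma^F(w)$ vanish at $\eta=0$. By \eqref{e:F}, the commutator $\br{\gamma^M(\tilde u)}{\gamma^M(\tilde v)}$ becomes $\br{\gamma^A(u)}{\gamma^A(v)}$. With \eqref{e:blocks}, the result is the first equation of \eqref{e:main}. The second follows from $\delta^*\gamma_1=0$ and
\[
0=p_\Ve hr=L^{-1}\delta^*p_\Ve r .
\]

\smallskip
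\noindent{\bf Flatness and flat sections.}
Since $D^M$ is flat and $[w,\tilde u]$ is vertical, $D^M_{\tilde u}$ preserves $\mathcal F$. For $a\in\mathcal F$, \eqref{e:F} gives
\[
p_\Ve D^M_{\tilde u}a=\nabla_up_\Ve a+\br{\gamma^A(u)}{p_\Ve a}=D^A_up_\Ve a .
\]
Vertical derivatives vanish on $\mathcal F$, so on $\mathcal F$ we have
\[
D^M_{\tilde u}D^M_{\tilde v}-D^M_{\tilde v}D^M_{\tilde u}=D^M_{[\tilde u,\tilde v]}=D^M_{\widetilde{[u,v]}} .
\]
Hence $D^A$ is flat.

A section of $\W_M$ is flat exactly when it lies in $\mathcal F$ and is annihilated by all $D^M_{\tilde u}$. So \eqref{e:F} restricts to an isomorphism between the two algebras of flat sections. By Theorem~\ref{t:fedosov}(2) for $M$, the map $p=p_\Ho p_\Ve$ is a bijection from $\Gamma_{\rm flat}(M,\W_M)$ onto $C^\infty(M)[[\hbar]]$. Hence $p_\Ho$, which is evaluation at $y=0$, is a bijection from $\Gamma_{\rm flat}(B,\AW)$ onto the same space, and the two induced products coincide. This proves (2) and (3).

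\smallskip
\noindent{\bf Uniqueness.}
Suppose that $\gamma^A+\beta$ is a second solution, with $\beta\ne0$. Let $\beta_k$ be the lowest homogeneous part of $\beta$, so that $k\ge2$. Subtracting the equations gives
\[
\nabla\beta+\br{\gamma^A}\beta+\tfrac12\br\beta\beta=0,\qquad \delta^*\beta=0 .
\]
The product $\ast$ differs from the pointwise product by multiples of $\hbar$, which raise the degree by at least two. So the part of degree $k-1$ in the first equation is $-\delta_\Ho\beta_k=0$. Together with $\delta^*\beta_k=0$ this gives $L\beta_k=0$. But $L$ is invertible on $1$-forms, so $\beta_k=0$, a contradiction.
\end{proof}

\section{Remarks and examples.}

\noindent{\bf The first terms of $D^A$.}
The part of $D^A$ of degree $-1$ is $-\delta_\Ho$. Up to sign, this is the twisted Koszul operator of \cite{K}. The degree one part of \eqref{e:main} reads $\delta_\Ho\gamma^A_2=\nabla\gamma_1$. So $\gamma^A$ has a term quadratic in $y$ unless $\nabla\gamma_1=0$.

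\smallskip
\noindent{\bf The curvature of the auxiliary bundle.}
Expanding $(D^A)^2=0$ and using \eqref{e:main} gives $(\nabla^A)^2=\br{H_T}\cdot$. This is the identity for which the quantum moment map is needed in \cite{K}. Here it is a consequence of the theorem.

\smallskip
\noindent{\bf The twisted normalization.}
The standard homotopy of $\delta_\Ho$ is also used in \cite{K} to normalize the solution. This amounts to replacing $\delta^*$ by $(S^{-1}y)^i\,\partial/\partial(dx^i)$. Then $L$ is multiplication by $n$ in degree $n$, and the proof is otherwise unchanged. In this version $S$ may be any automorphism of $\Ho$ satisfying \eqref{e:S}. That condition cannot be dropped, since it is the degree zero part of \eqref{e:main}.

\smallskip
\noindent{\bf Noncompact total spaces.}
All the operators above are local on $M$. If (W) fails somewhere, the theorem still holds on the open set where (W) is satisfied. For small $\epsilon$ this set contains any given compact subset of $M$.

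\smallskip
\noindent{\bf Flat fibrations.}
If $T=0$, then $S=1$ and the Fedosov form of $B$ solves \eqref{e:main}. By uniqueness it equals $\gamma^A$. In a flat local trivialization, the product on $M$ is then the tensor product of the $\ast$-products of $B$ and $F$.

\smallskip
\noindent{\bf Circle actions.}
Let $G=U(1)$, acting for instance on $F=S^2$ with height function $H$. The group acts on $M$ and preserves all the data, so $\gamma^A$ is invariant by uniqueness. This recovers the observation in \cite[\S6]{K} that the flat connection of a sphere bundle does not depend on the angle. If moreover $T=\omega_0$, then (W) means $H>-1$, and $S$ is the scalar $\sqrt{1+H}$.

\end{document}
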